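# A Short Proof of the Lê–Saito Theorem on Singular Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massey proved that, in a family of functions on an arbitrary complex analytic space, the constancy of one Betti number of the Milnor fibre implies Thom's $a_f$ condition. We give a short proof, which uses no perverse sheaves, characteristic cycles, polar curves or blow-ups.

## §0. Introduction

Let $f_t:(\mathbb C^n,\mathbf 0)\to(\mathbb C,0)$ be an analytic family of functions with isolated critical points. Lê and Saito [**L-S**] showed that, if the Milnor number at the origin does not depend on $t$, then Thom's $a_f$ condition holds along the $t$-axis.

Now replace $\mathbb C^n$ by an arbitrary analytic set $W$. Write $F_{g,x}$ for the Milnor fibre at $x$ of a function $g$ on $W$. Write $\tilde b_k$ for reduced Betti numbers over $\mathbb C$, with the convention $\tilde b_{-1}(\emptyset)=1$. Massey [**M1**] uses the following notion of critical point.

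**Definition 0.1.** The *$\mathbb C$-critical locus* $\Sigma_{\mathbb C}g$ is the set of $x\in W$ such that $\tilde b_k(F_{g,x})\neq0$ for some $k$.

We shall prove his generalization of the Lê–Saito theorem in the following form.

**Theorem 0.2.** *Let $W$ be an analytic subset of an open set in $\mathbb C^n$, and let $Z$ be an irreducible component of $W$, of dimension $d$, which contains $\mathbf 0$. Let $\mathbb D$ be an open disk about $0$, and put $Y:=\mathbb D\times Z$ and $T:=\mathbb D\times\{\mathbf 0\}$. Let $f$ be an analytic function on $\mathbb D\times W$ which vanishes on $T$, and write $f_t(z):=f(t,z)$.*

*Assume that $\Sigma_{\mathbb C}f_0\subseteq\{\mathbf 0\}$ near $\mathbf 0$, and that $\tilde b_{d-1}(F_{f_t,\mathbf 0})$ is the same for all small $t$. Then:*

*i) near the origin, the critical locus $\Sigma(f|_{Y_{\rm reg}})$ is contained in $T$;*

*ii) the pair $(Y_{\rm reg},T)$, and hence also $(Y_{\rm reg}-\Sigma(f|_{Y_{\rm reg}}),T)$, satisfies the $a_f$ condition at the origin;*

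*iii) $\tilde b_{d-1}(F_{f_t,\mathbf 0})\ne0$, provided that $f_0\in\mathfrak m^2_{Z,\mathbf 0}$ or, more generally, that the differential at $\mathbf 0$ of an extension of $f_0$ annihilates some limit at $\mathbf 0$ of tangent spaces to $Z_{\rm reg}$.*

This contains Theorem 0.2 of [**M1**] and both cases of its sharper form, Corollary 5.14.

The proof in [**M1**] rests on an index theorem, which identifies the characteristic cycle of the vanishing cycles with the exceptional divisor of a blow-up. That theorem is derived from the work of Briançon, Maisonobe and Merle [**BMM**] and from formulas for polar curves. Perverse cohomology, continuous families of perverse sheaves and the work of MacPherson and Vilonen then complete the argument. The later treatments [**M3**] and [**M4**] also go through the index theorem. They already show that the condition on $d_{\mathbf 0}f$ can be exchanged for Whitney's condition a), which is automatic for a product. Thus our contribution is the proof, and not the statement.

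Three ideas replace this machinery.

The first is that each Betti number is conserved when a critical point splits, because distinct critical values contribute direct summands. There is therefore no need to separate degrees by perverse cohomology. This perturbation argument is due to Siersma [**Si**] and, in its microlocal form, to Massey [**M2**].

The second is to prove conservation before identifying the critical locus. In [**M2**], one starts from the conormal description of $\overline{\Sigma_{\mathbb C}g}$, which is obtained from the index theorem. We deduce that description from conservation, by taking a normal slice. Remark 3.7 of [**M1**] points out a difficulty with slicing the support of the vanishing cycles. We slice the conormally defined locus instead, and the difficulty does not arise.

The third is that, when the critical point does not split, the $a_f$ condition amounts to the vanishing of some Taylor coefficients of a characteristic polynomial. It therefore passes from generic $t$ to $t=0$. This is an elementary case of Teissier's principle of specialization of integral dependence ([**Te**], [**G-K**]). Gaffney and Rangachev [**G-R**] also specialize the generic $a_f$ condition, by means of an exceptional divisor, and Płoski [**P**] uses characteristic polynomials in families of constant multiplicity.

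Section 1 lists the standard results that we use. Section 2 carries out the first two ideas, and Section 3 the third. Section 4 assembles the proof of Theorem 0.2.

## Section 1. BACKGROUND

Let $W$ be a closed analytic subset of an open set $\mathcal U\subseteq\mathbb C^n$. All questions are local, so we extend functions from $W$ to $\mathcal U$ without changing their names. Milnor fibres are always taken inside $W$. A *stratification* is a complex analytic Whitney stratification with connected strata. We identify a complex covector with its real part.

For a stratum $S$ of $W$, let $\mathbb L_S$ be its complex link, and let $\Lambda_S$ be the closure of the conormal bundle $T^*_S\mathcal U$. The set $\Lambda_S$ is conic, analytic and irreducible of dimension $n$. As in [**M1**], we call $S$ *visible* if some $\tilde b_k(\mathbb L_S)$ is non-zero.

**Definition 1.1.** For an analytic function $g$ on $\mathcal U$, put
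$$\Lambda(W):=\bigcup_{S\text{ visible}}\Lambda_S,\qquad K(g):=\{x\in W\mid (x,d_xg)\in\Lambda(W)\}.$$

The set $K(g)$ is analytic. By Whitney's condition a),
$$\text{a covector in }\Lambda(W)\text{ annihilates the stratum through its base point.}\tag{1}$$

We use five standard results.

**(A) Milnor fibres.** For $x\in W$,
$$\widetilde H^{k-1}(F_{g,x};\mathbb C)\cong H^k\big(R\Gamma_{\{\operatorname{Re}g\,\geq\,\operatorname{Re}g(x)\}}\mathbb C_W\big)_x$$
([**K-S**, Exercise VIII.13]). If $W\cap V(g)$ is a union of strata and $N$ is a complex submanifold transverse to all strata, then $F_{g,x}$ and $F_{g|_N,x}$ have the same cohomology for $x\in N\cap W\cap V(g)$ ([**Sc**, Lemma 4.3.4]).

**(B) Morse points** ([**G-M**, I.3.7 and II.2.4], [**M-S**, §3]). Suppose that $g|_S$ has a non-degenerate critical point at $x$, and that $(x,d_xg)\notin\Lambda_{S'}$ for all strata $S'\neq S$. Then $\tilde b_k(F_{g,x})=\tilde b_{k-\dim S}(\mathbb L_S)$.

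**(C) Micro-supports** ([**K-S**, 5.1.2, 5.4.4, 5.4.5, 5.4.14]). A bounded complex of sheaves $A$ on a manifold has a micro-support $SS(A)$. This is a closed conic set of covectors with the following properties.

1. If $\varphi$ is a real $C^1$ function and $(x,d_x\varphi)\notin SS(A)$, then $(R\Gamma_{\{\varphi\geq\varphi(x)\}}A)_x=0$.
2. The cohomology of $A$ is locally constant on any open set over which $SS(A)$ lies in the zero section. Pulling back $A$ by a projection pulls back $SS(A)$.
3. Let $B$ be a closed ball such that $SS(A)$ contains no non-zero conormal to $\partial B$, and let $A_B$ be $A|_B$ extended by zero. Over $\partial B$, each covector in $SS(A_B)$ is the sum of one in $SS(A)$ and a conormal to $\partial B$.
4. If a smooth map $h$ is proper on the support of $A$, then each covector in $SS(Rh_*A)$ pulls back, at some point of the fibre, to a covector in $SS(A)$.

**(D) The constant sheaf** ([**M-S**, §3]). We have $SS(\mathbb C_W)=\Lambda(W)$.

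This is a statement about generic covectors only. The micro-support is a union of some of the $\Lambda_S$, and a single Morse function as in (B) decides whether a given $\Lambda_S$ occurs ([**K-S**, 8.4.1, 8.5.5, 6.6.1]).

**(E) The generic $a_f$ condition** ([**Hi**]). If an analytic function $f$ on an analytic set $Y$ vanishes on a smooth curve $T\subseteq Y$, then $(Y_{\rm reg},T)$ satisfies $a_f$ at a dense set of points of $T$.

*Remark 1.2.* By (D), $\Lambda(W)$ and $K(g)$ do not depend on the stratification. By (A), (C1) and (D), we have $\Sigma_{\mathbb C}g\subseteq K(g)$. Finally, $g$ is locally constant on $K(g)$: stratify so that $K(g)$ is a union of strata, and apply (1).

## Section 2. CONSERVATION OF BETTI NUMBERS

We keep the notation of Section 1. The following lemma contains all of the sheaf theory in the proof.

**Lemma 2.1.** *Let $g_s$ be an analytic family of functions on $\mathcal U$, with $s$ near $0$ in $\mathbb C^r$. Let $x\in W$, and suppose that $K(g_0)\subseteq\{x\}$ near $x$. Then there is a closed ball $B$ about $x$ such that, for all small $s$, the set $K_s:=K(g_s)\cap B$ is finite and interior to $B$, and*
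$$\tilde b_k(F_{g_0,x})=\sum_{y\in W\cap B}\tilde b_k(F_{g_s,y})\qquad\text{for all }k.$$

*Proof.* Assume that $g_0(x)=0$, and stratify so that $W\cap V(g_0)$ is a union of strata. Take $B$ so small that $K_0\subseteq\{x\}$ and $\partial B$ is transverse to all strata. Put $A:=\mathbb C_{W\cap B}$. Since $\Lambda(W)$ is closed, $K_s$ lies in any given neighborhood of $x$ once $s$ is small. It is then a compact analytic subset of the open ball, and so is finite.

*The boundary contributes nothing.* Suppose that $y\in\partial B\cap V(g_0)$ and $(y,\lambda d_yg_0)\in SS(A)$, where $|\lambda|=1$. By (C3) and (D), $\lambda d_yg_0=\xi+\nu$, with $(y,\xi)\in\Lambda(W)$ and $\nu$ conormal to $\partial B$. Both $d_yg_0$ and $\xi$ annihilate the stratum through $y$, so $\nu=0$ by transversality. Hence $y\in K_0$, a contradiction.

By compactness, there are $\eta>0$ and a polydisk $P$ about $0$ such that, for $s\in P$,
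$$|g_s(y)|<2\eta,\quad\lambda\neq0,\quad(y,\lambda d_yg_s)\in SS(A)\quad\Longrightarrow\quad y\in K_s.\tag{2}$$
Shrink $P$ so that $|g_s|<\eta/2$ on $K_s$. Let $\Delta:=\{v\in\mathbb C\mid |v|\leq\eta\}$, and put
$$H_s^*:=\mathbb H^*(\Delta,\{\eta\};\,Rg_{s*}A).$$

*The spaces $H^*_s$ do not depend on $s$.* Let $G$ be the derived direct image of $\mathbb C_{P\times(W\cap B)}$ under $(s,z)\mapsto(s,g_s(z))$. Suppose that $\sigma\,ds+\lambda\,dv$ is a non-zero covector in $SS(G)$ at $(s,v)$, where $|v|<2\eta$. By (C4) and (C2), there is a point $y$ with
$$g_s(y)=v,\qquad\sigma=-\lambda\,\frac{\partial g_s}{\partial s}(y),\qquad(y,\lambda d_yg_s)\in SS(A).$$
Thus $\lambda\neq0$, and $v\in g_s(K_s)$ by (2). In particular, $G$ is locally constant near $P\times\partial\Delta$.

Let $G'$ be the restriction of $G$ to $P\times(\Delta-\{\eta\})$, extended by zero. Then $SS(G')$ contains no non-zero covector of the form $\sigma\,ds$. We have just seen this over the interior of $\Delta$, and near $P\times\partial\Delta$ the complex $G'$ is locally pulled back from the $v$-plane. By (C4) and (C2), the direct image of $G'$ on $P$ has locally constant cohomology. Its stalk cohomology at $s$ is $H_s^*$.

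*The spaces $H^*_s$ are direct sums.* By (2), (C4) and (C2), $Rg_{s*}A$ is locally constant on $\Delta-g_s(K_s)$. Choose small disjoint closed disks $\Delta_v$ about the values $v\in g_s(K_s)$. Join $\eta$ to the leftmost point $v'$ of each disk, by arcs in $\Delta$ which otherwise avoid the disks and one another. Retracting $\Delta$ onto the union of the disks and arcs, and excising, we get
$$H_s^*\cong\bigoplus_v\mathbb H^*(\Delta_v,\{v'\};\,Rg_{s*}A).$$

The summand for $v$ is the stalk cohomology at $v$ of $R\Gamma_{\{\operatorname{Re}\,\geq\,\operatorname{Re}v\}}Rg_{s*}A$. By proper base change, this is the hypercohomology of the fibre $g_s^{-1}(v)$ with coefficients in $R\Gamma_{\{\operatorname{Re}g_s\geq\operatorname{Re}v\}}A$. On that fibre, the stalks of this complex vanish outside $K_s$, by (2) and (C1). At the points of $K_s$ they are given by (A). Since $\Sigma_{\mathbb C}g_s\subseteq K(g_s)$, we obtain
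$$\dim H_s^{k+1}=\sum_{y\in W\cap B}\tilde b_k(F_{g_s,y}).$$
Comparing $s$ with $0$ proves the lemma. ∎

Perturbing to a Morse function now gives a lower bound.

**Lemma 2.2.** *Let $x$ be an isolated point of $K(g)$, and let $S$ be a visible stratum with $(x,d_xg)\in\Lambda_S$. Then $\tilde b_k(F_{g,x})\geq\tilde b_{k-\dim S}(\mathbb L_S)$ for all $k$. In particular, every isolated point of $K(g)$ belongs to $\Sigma_{\mathbb C}g$.*

*Proof.* Define $\pi:\Lambda_S\to\mathbb C^n$ by $\pi(y,\xi):=d_yg-\xi$. The point $(x,d_xg)$ is isolated in $\pi^{-1}(0)$, and $\Lambda_S$ has pure dimension $n$. So, near this point, $\pi$ is a finite branched covering of a neighborhood of $0$. Hence there are points $(y,\xi)\in T^*_S\mathcal U$, arbitrarily close to $(x,d_xg)$, which lie in no other $\Lambda_{S'}$ and at which $\pi$ is a local isomorphism.

For such a point, put $p:=\pi(y,\xi)$ and $g_p(z):=g(z)-p\cdot z$. The graph of $dg_p$ meets $T^*_S\mathcal U$ transversely at $(y,\xi)$, which means that $g_p|_S$ has a non-degenerate critical point at $y$. By (B), $\tilde b_k(F_{g_p,y})=\tilde b_{k-\dim S}(\mathbb L_S)$. Now apply Lemma 2.1 to the family $g_p$. ∎

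A normal slice reduces the general case to that of an isolated point. This recovers the description of $\overline{\Sigma_{\mathbb C}g}$ in Theorem 3.6 of [**M1**].

**Proposition 2.3.** $K(g)=\overline{\Sigma_{\mathbb C}g}$.

*Proof.* The set $K(g)$ is closed and contains $\Sigma_{\mathbb C}g$. As $\mathcal U$ may be replaced by any open subset, it is enough to assume that $K(g)\neq\emptyset$ and to find one point of $\Sigma_{\mathbb C}g$.

By Remark 1.2, we may assume that $g=0$ on $K(g)$. Stratify so that $K(g)$ and $W\cap V(g)$ are unions of strata, and shrink $\mathcal U$ around a point of a top-dimensional stratum of $K(g)$. Then $K(g)$ is a single stratum, equal to $\{w=0\}$ in suitable coordinates $(u,w)\in\mathbb C^e\times\mathbb C^{n-e}$. By Whitney's condition a), we may also assume that every slice $N=\{u=c\}$ is transverse to all strata.

The components of the sets $S\cap N$ stratify $W\cap N$, and have the same complex links as the strata $S$. Let $\rho$ denote restriction of covectors to $N$; it maps $(T^*_S\mathcal U)|_N$ isomorphically onto $T^*_{S\cap N}N$. We claim that, for almost every $c$,
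$$\Lambda(W\cap N)=\rho\big(\Lambda(W)|_N\big).\tag{3}$$
By (1) and transversality, $\rho$ kills no non-zero covector of the closed conic set $\Lambda(W)|_N$, and so is proper on it. Hence the right side of (3) is closed, and contains the left side.

For the reverse inclusion, note that each component of $\Lambda_S|_N$ has dimension at least $n-e$. The analytic set $\Lambda_S-T^*_S\mathcal U$ has dimension less than $n$, so its part over $N$ has dimension less than $n-e$ for almost every $c$. For such $c$, $(T^*_S\mathcal U)|_N$ is dense in $\Lambda_S|_N$. This proves (3).

Fix such a $c$, with $x:=(c,0)\in\mathcal U$. By (3), $x\in K(g|_N)$. Let $y\in K(g|_N)$ be close to $x$. Then $g(y)=0$ by Remark 1.2, and (3) gives $(y,\xi)\in\Lambda(W)$ such that $\xi=d_yg$ on $T_yN$. Both covectors annihilate the stratum through $y$, which is transverse to $N$. Therefore $\xi=d_yg$, and $y\in K(g)\cap N=\{x\}$.

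Thus $x$ is isolated in $K(g|_N)$. Lemma 2.2 gives $x\in\Sigma_{\mathbb C}(g|_N)$, and (A) gives $x\in\Sigma_{\mathbb C}g$. ∎

## Section 3. NON-SPLITTING AND THOM'S CONDITION

Let $Z$, $Y$ and $T$ be as in Theorem 0.2, and let $f$ be an analytic function on $\mathbb D\times\mathcal U$ which vanishes on $T$. Let $\Lambda_Z$ be the closure of $T^*_{Z_{\rm reg}}\mathcal U$, and put
$$q:=\frac{\partial f}{\partial t},\qquad\Gamma:=\{(t,z,p)\mid(z,\,d_zf_t-p)\in\Lambda_Z\}.$$
The set $\Gamma$ is isomorphic to $\mathbb D\times\Lambda_Z$, so it has pure dimension $n+1$.

The *relative conormal covectors* at $(t,z)\in Y_{\rm reg}$ are those which annihilate $T_{(t,z)}Y\cap\ker df$. They have the form $\lambda\,df-\xi$, where $\xi$ is conormal to $Z$ at $z$. The pair $(Y_{\rm reg},T)$ satisfies the *$a_f$ condition* at $(a,\mathbf 0)$ if every limit of such covectors at that point has zero $dt$-component.

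When $\lambda=0$, the $dt$-component is already zero. The remaining covectors are the non-zero multiples of $q\,dt+p\cdot dz$, where $(t,z,p)$ runs through the dense part of $\Gamma$ lying over $Y_{\rm reg}$. Hence $a_f$ holds at $(a,\mathbf 0)$ if and only if, for every $\epsilon>0$,
$$|q|\leq\epsilon|p|\quad\text{at all points of }\Gamma\text{ with }(t,z)\text{ close enough to }(a,\mathbf 0).\tag{4}$$

**Proposition 3.1.** *Suppose that, for $(t,z)$ near the origin,*
$$(z,d_zf_t)\in\Lambda_Z\quad\Longrightarrow\quad z=\mathbf 0.\tag{5}$$
*Then $(Y_{\rm reg},T)$ satisfies the $a_f$ condition at the origin.*

*Proof.* We verify (4) for $a=0$. Since $q$ vanishes on $T$, the inequality is automatic where $p$ is bounded away from $0$. So we need only consider the germ of $\Gamma$ at the origin, and we may assume that this germ is non-empty.

On this germ, (5) says that $p=0$ implies $z=\mathbf 0$. Hence $(t,z,p)\mapsto(t,p)$ makes a neighborhood of the origin in $\Gamma$ a finite branched covering of a polydisk, say with $m$ sheets. Let $c_j(t,p)$, for $1\leq j\leq m$, be the elementary symmetric functions of the $m$ values of $q$ above $(t,p)$. They are holomorphic, and
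$$q^m-c_1q^{m-1}+\dots+(-1)^mc_m=0.\tag{6}$$

By (E), condition (4) holds for a dense set of small values $a$. Fix one of them. As $p\to0$, all points above $(a,p)$ tend to $(a,\mathbf 0,0)$, by properness and (5). Therefore
$$c_j(a,p)=o(|p|^j).\tag{7}$$
Write $c_j=\sum_\alpha c_{j,\alpha}(t)p^\alpha$. By (7), the coefficients with $|\alpha|\leq j$ vanish on a dense set, and so vanish identically. Thus $c_j=O(|p|^{j+1})$, uniformly for $t$ near $0$. The usual bound for the roots of (6) now gives
$$|q|\leq2\max_j|c_j|^{1/j}=O\big(|p|^{1+1/m}\big)$$
near the origin of $\Gamma$. This proves (4) for $a=0$. ∎

## Section 4. PROOF OF THE MAIN THEOREM

We now assume the hypotheses of Theorem 0.2.

The $d$-dimensional strata contained in $Z$ have empty complex links, and $\Lambda_Z$ is the union of the corresponding sets $\Lambda_S$. So $\Lambda_Z\subseteq\Lambda(W)$ and, since $\tilde b_{-1}(\emptyset)=1$, Lemma 2.2 gives
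$$y\text{ isolated in }K(g),\quad(y,d_yg)\in\Lambda_Z\quad\Longrightarrow\quad\tilde b_{d-1}(F_{g,y})\geq1.\tag{8}$$

By Proposition 2.3, $K(f_0)\subseteq\{\mathbf 0\}$ near $\mathbf 0$. Lemma 2.1 then provides a ball $B$ such that, for small $t$, the points of $K(f_t)$ in $B$ are isolated and
$$\tilde b_{d-1}(F_{f_0,\mathbf 0})=\tilde b_{d-1}(F_{f_t,\mathbf 0})+\sum_{y\in W\cap B,\ y\neq\mathbf 0}\tilde b_{d-1}(F_{f_t,y}).$$
The constancy hypothesis forces every term of the last sum to vanish. By (8), no point $y\neq\mathbf 0$ of $B$ satisfies $(y,d_yf_t)\in\Lambda_Z$. This is condition (5).

If $(t,z)$ is a critical point of $f|_{Y_{\rm reg}}$, then $d_zf_t$ is conormal to $Z$ at $z$. Hence (5) proves i), and Proposition 3.1 proves ii).

The general hypothesis in iii) says that $(\mathbf 0,d_{\mathbf 0}f_0)\in\Lambda_Z$, and the conclusion then follows from (8). Finally, suppose that $f_0\in\mathfrak m^2_{Z,\mathbf 0}$. Then $d_{\mathbf 0}f_0=d_{\mathbf 0}h$ for some germ $h$ which vanishes on $Z$. We have $(z,d_zh)\in\Lambda_Z$ for $z\in Z_{\rm reg}$, and letting $z\to\mathbf 0$ shows that the general hypothesis holds. ∎

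## §5. Concluding remarks

The topological hypotheses serve only to establish the non-splitting condition (5). Once (5) is known, the $a_f$ condition is a statement about one finite map, and the other components of $W$ play no further role.

The machinery of [**M1**] yields more than its main theorem. It computes the whole characteristic cycle of the vanishing cycles, and it treats families in which the space varies as well as the function. We have not reproved those results, and Theorem 0.2 does not require them.

## References

[**BMM**] J. Briançon, P. Maisonobe and M. Merle, *Localisation de systèmes différentiels, stratifications de Whitney et condition de Thom*, Invent. Math. **117** (1994).

[**G-K**] T. Gaffney and S. Kleiman, *Specialization of integral dependence for modules*, Invent. Math. **137** (1999).

[**G-R**] T. Gaffney and A. Rangachev, *The $A_f$ condition and relative conormal spaces for functions with non-vanishing derivative*, arXiv:1802.05338.

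[**G-M**] M. Goresky and R. MacPherson, *Stratified Morse Theory*, Springer, 1988.

[**Hi**] H. Hironaka, *Stratification and flatness*, in Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

[**K-S**] M. Kashiwara and P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[**L-S**] Lê D. T. and K. Saito, *La constance du nombre de Milnor donne des bonnes stratifications*, C. R. Acad. Sci. Paris **277** (1973).

[**M1**] D. B. Massey, *Critical points of functions on singular spaces*, Topology Appl. **103** (2000); arXiv:math/9908104.

[**M2**] D. B. Massey, *A little microlocal Morse theory*, Math. Ann. **321** (2001); arXiv:math/0006185.

[**M3**] D. B. Massey, *Perverse cohomology and the vanishing index theorem*, Topology Appl. **125** (2002); arXiv:math/0007047.

[**M4**] D. B. Massey, *Vanishing cycles and Thom's $a_f$ condition*, Bull. London Math. Soc. **39** (2007); arXiv:math/0605369.

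[**M-S**] L. Maxim and J. Schürmann, *Constructible sheaf complexes in complex geometry and applications*, in Handbook of Geometry and Topology of Singularities III, Springer, 2022; arXiv:2105.13069 (whose section numbers we use).

[**P**] A. Płoski, *Semicontinuity of the Łojasiewicz exponent*, arXiv:1102.4730.

[**Sc**] J. Schürmann, *Topology of Singular Spaces and Constructible Sheaves*, Birkhäuser, 2003.

[**Si**] D. Siersma, *A bouquet theorem for the Milnor fibre*, J. Algebraic Geom. **4** (1995).

[**Te**] B. Teissier, *Cycles évanescents, sections planes et conditions de Whitney*, Astérisque **7–8** (1973).
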